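# Swallowtails of caustics by reflection: a characterization of ellipsoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light is emitted from a point inside a closed, smooth, positively curved mirror, and $\Gamma_n$ is the caustic of the rays that have been reflected $n$ times. We prove that a mirror in 3-space is an ellipsoid if and only if none of these caustics has a swallowtail. For every other mirror, and for all $n\ge2$ with at most two exceptions, $\Gamma_n$ has a swallowtail for an open set of sources. The same holds in all higher dimensions, provided that the principal curvatures of the mirror are distinct at one point. This is a higher-dimensional counterpart of two conjectures of Bor and Tabachnikov about ellipses.

## 1. Introduction and statement of results

Jacobi asserted [Ja] that the conjugate locus of a non-umbilic point on an ellipsoid has exactly four cusps. Itoh and Kiyohara proved this [IK1] and later found its higher-dimensional form [IK2]: the only singularities of the first conjugate locus of a general point on an ellipsoid are cuspidal edges and points of type $D_4^+$ (see also [WC]). The swallowtail, one of the generic singularities of caustics in space, is missing from this list. We show that for billiards its absence characterizes ellipsoids.

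By a *mirror* we mean a closed connected $C^\infty$ hypersurface $C\subset\mathbb R^d$ with positive definite second fundamental form. Let $O$ be a point inside $C$. The ray leaving $O$ in direction $u$ lies, after $n$ reflections, on an oriented line. Parametrize this whole line as $X(u,t)$, $t\in\mathbb R$, where $t$ is the length travelled from $O$. The $n$-th *caustic by reflection* $\Gamma_n$ is the set of critical values of
$$X:S^{d-1}\times\mathbb R\to\mathbb R^d .$$

In the plane, Bor and Tabachnikov [BT] proved that $\Gamma_n$, completed at infinity, has at least four cusps for generic $O$. They made two conjectures, which were sharpened by Bor, Spivakovsky and Tabachnikov [BST].

**Conjecture A.** *For an ellipse and a source other than a focus, every $\Gamma_n$ has just four cusps, all of them ordinary.*

**Conjecture B.** *For any other oval, some $\Gamma_n$ has additional cusps for an open set of sources.*

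The paper [BST] proves Conjecture A for circles. For a general ellipse it locates four cusps, on the rays tangent at $O$ to the confocal conics. The case $n=1$ of Conjecture A is also known; see [Us] and its references.

In space, cusps form curves and can no longer be counted. One can still ask whether they are ordinary. The stable way for a cusp to degenerate is the swallowtail, which is also the transition that creates extra cusps in the plane. Precise definitions are in Section 2.1. We first show that ellipsoids never produce one.

**Theorem 1.** *Let $C=\{\langle A^{-1}x,x\rangle=1\}$ be an ellipsoid in $\mathbb R^d$, $d\ge3$. Then no caustic $\Gamma_n$, from any source $O$, has a swallowtail.*

*If $A-O\otimes O$ has simple spectrum, then every critical point of $X$ of corank one is a fold or an ordinary cusp. Cusps occur only on rays that leave $O$ orthogonally to an eigenvector of this operator.*

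Our main result is the converse.

**Theorem 2.** *Let $C\subset\mathbb R^d$ be a mirror that is not an ellipsoid. Assume that $d=3$, or that $d\ge4$ and the principal curvatures of $C$ are pairwise distinct at some point. Then for every $n\ge2$, with at most two exceptions, there is a non-empty open set of sources for which $\Gamma_n$ has a swallowtail.*

**Corollary 1.** *A mirror in $\mathbb R^3$ is an ellipsoid if and only if $\Gamma_2$, $\Gamma_3$ and $\Gamma_4$ are free of swallowtails for every source.*

**Remark 1.**

(a) The eigenvectors of $A-O\otimes O$ are the normals to the confocal quadrics through $O$. Thus the last part of Theorem 1 agrees with the planar result of [BST].

(b) No genericity or analyticity is assumed in dimension three. In particular, Theorem 2 covers surfaces of revolution. Genericity of the first caustic in $\mathbb R^3$ with respect to the source was studied by Bruce, Giblin and Gibson [BGG].

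(c) As in [BT, BST], caustics are envelopes of entire lines. The swallowtails that we find lie just behind the mirror.

Here is the idea of the proof of Theorem 2. Place the source near the mirror and look at grazing rays. After rescaling, the caustic tends to one with a singularity $x^3+y^4$, of type $E_6$. Before the limit is reached, either a swallowtail splits off this singularity, or some nearby ray is focused in two independent directions at once. The second possibility forces a weighted sum of the *twists* of the chords of that ray to vanish. We show that this happens only for quadrics.

Section 2 collects background material. Theorem 1 is proved in Section 3 and Theorem 2 in Section 4; the two proofs are independent. Section 5 contains complements and open problems.

## 2. Preliminaries

### 2.1 Families of rays, cusps, swallowtails

**Definition 1.** A critical point of a map between $d$-manifolds is a *fold*, an *ordinary cusp* or a *swallowtail* if in suitable local coordinates the map is $(x,y)\mapsto(g(x,y),y)$, with $x\in\mathbb R$, $y\in\mathbb R^{d-1}$ and, respectively,
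$$g=x^2,\qquad g=x^3+y_1x,\qquad g=x^4+y_1x^2+y_2x .$$

We use three standard facts [AGV, SUY].

* **(S1)** These singularities are stable. They survive $C^\infty$-small perturbations and the addition of parameters.
* **(S2)** Suppose that the Jacobian is a non-vanishing multiple of a function $J$ with $dJ\ne0$, and that the vector field $\xi$ spans the kernel along $J=0$. A critical point is a fold if $\xi J\neq0$, and an ordinary cusp if $\xi J=0\ne\xi^2J$.
* **(S3)** A map $(g(x,y),y)$ has a swallowtail at a point where $g_x=g_{xx}=g_{xxx}=0\neq g_{xxxx}$ and $\partial_y(g_x,g_{xx})$ has rank two.

By (S1), it suffices in Theorem 2 to find a single source that produces a swallowtail.

Varying $u$ gives a *Jacobi field* $Y(t)$. On each line of the trajectory it is affine in $t$ and orthogonal to the line. The kernel of $dX$ at $(u,t)$ consists of the variations with $Y(t)=0$, and its dimension is the *corank*.

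Suppose that the direction $w$ of the last line is a local coordinate on the family of rays. The function $W=t-\langle X,w\rangle$ depends only on $w$. Put
$$F(w;E)=W(w)+\langle w,E\rangle,\qquad E\in\mathbb R^d .$$
Since $\langle dX,w\rangle=dt$, we have
$$d_wF=\langle E-X,dw\rangle. \tag{1}$$
So $X$ is the projection of the manifold $\{d_wF=0\}$ to the $E$-space, and $\ker dX$ is the kernel of the Hessian of $F$.

We say that a family of functions has a swallowtail if this projection does. The property is unaffected by $E$-dependent changes of variables and by adding a non-degenerate quadratic form in new variables. By (S1), it is enough to find a swallowtail with $E$ restricted to a submanifold.

### 2.2 The mirror equation

Let a line with unit direction $v$ meet $C$ transversally at $P$, and let $N$ be the unit normal there. Let $\pi:v^\perp\to T_PC$ be the projection along $v$. Define a symmetric operator $K$ on $v^\perp$ by
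$$\langle KY,Y\rangle=2|\langle v,N\rangle|\,\mathrm{II}(\pi Y,\pi Y).$$
If $R$ is the reflection in $T_PC$, then the operator of the reflected line is $RKR$. Differentiating the law of reflection gives the classical mirror equation for Jacobi fields:
$$Y_+=RY_-,\qquad Y'_+=R(Y'_--KY_-). \tag{2}$$

### 2.3 Recognizing quadrics

Write $C$ near $P$ as a graph over $T_PC$, with the interior above it:
$$z=h(\mathbf y)=\tfrac12k(\mathbf y)+\tfrac16c(\mathbf y)+\tfrac1{24}h_4(\mathbf y)+\dots$$
Here $k,c,h_4$ are homogeneous of degrees $2,3,4$, and the same letters denote the corresponding symmetric multilinear forms. Thus $k=\mathrm{II}$ and $c=\nabla\mathrm{II}$.

Where the principal curvatures $k_a$ are distinct, let $e_a$ be the principal directions and $\partial_a$ the derivative along $e_a$. Then
$$\partial_ak_b=c_{abb},\qquad \langle\nabla_ve_a,e_b\rangle=\frac{c(v,e_a,e_b)}{k_a-k_b}\quad(a\ne b). \tag{3}$$

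We use the theorem of Maschke, Pick and Berwald [NS]: *a connected hypersurface of dimension at least two, with $k$ non-degenerate and dividing $c$ at every point, lies in a quadric.*

Define an open set $U\subset C$ as follows.

* For $d\ge4$, it is the set where the principal curvatures are distinct.
* For $d=3$, it is the set of non-critical points of $(k_1+k_2)^2/(k_1k_2)$. At these points $k_1\ne k_2$ and $d(k_2/k_1)\neq0$.

**Lemma 1.** *Under the hypotheses of Theorem 2, there is a non-empty open subset of $U$ on which $k$ does not divide $c$.*

*Proof.* First, $U$ is non-empty. For $d\ge4$ this is assumed. For $d=3$ the function $(k_1+k_2)^2/(k_1k_2)$ would otherwise be constant. Since $C$ has an umbilic, the constant would be $4$, and $C$ would be a sphere.

Divisibility is a closed condition, so it is enough to rule out that it holds throughout $U$. If it does, then $C$ contains an open piece of $U$ lying in a connected, positively curved sheet $Q$ of a quadric. Let $V$ be the interior of $C\cap Q$ in $C$, and let $P\in\overline V$. Then $C$ and $Q$ have the same infinite jet at $P$.

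The set $U$ is defined by the non-vanishing of an analytic expression in a finite jet of the hypersurface. On $Q$ this expression is analytic and not identically zero, so its Taylor series at $P$ is non-zero. Hence $U$ is dense near $P$, and $k$ divides $c$ near $P$. A neighborhood of $P$ therefore lies in a quadric, which must be $Q$. Thus $V$ is open and closed, and $C=Q$ is an ellipsoid, a contradiction. ∎

## 3. Proof of Theorem 1

The proof combines two known tools. One is Moser's isospectral operator [Mo]. The other is the fact that billiard trajectories in an ellipsoid are also trajectories for the hyperbolic metric of a confocal ellipsoid [Ta, DJR]. For geodesics on an ellipsoid, the splitting of Jacobi fields used below appears in [IK2].

For $x\in\mathbb R^d$ put $M_x=A-x\otimes x$. For a line through $x$ with unit direction $v$, let $L$ be the compression of $M_x$ to $v^\perp$. It does not depend on the choice of $x$ on the line, and it is positive definite if the line meets the interior of $C$.

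At $x\in C$, the normal $N=A^{-1}x$ satisfies $M_xN=0$. So the reflection $R$ commutes with $M_x$ and carries the operator $L$ of the incoming line to that of the outgoing line. Write $Rv=v-mN$, where $m=2\langle v,N\rangle/|N|^2>0$. We claim that
$$K=mL^{-1}.$$
Indeed, $KY=mZ$, where $Z\perp v$ differs from $A^{-1}\pi Y$ by a multiple of $N$. Then $M_xZ=\pi Y$, and so $LZ=Y$.

Let the reflections occur at times $t_j$, with constants $m_j$. Let $D(t,z)$ be the continuous piecewise affine function of $t$ that equals $t$ for $t\le t_1$ and whose slope jumps by $-m_jD(t_j,z)/z$ at $t_j$. On the last line we extend its last piece to all $t$.

Let $\xi$ be an eigenvector of the initial operator $L$, with eigenvalue $\lambda$. By (2), its Jacobi field is $D(t,\lambda)$ times the successive reflections of $\xi$. Therefore, near a critical point of corank one, the critical set is a graph $t=T(u)$ defined by $D(T,\lambda)=0$ for one simple eigenvalue $\lambda(u)$. The kernel is spanned by the unit eigenvector $\xi(u)$.

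**Lemma 2.** *The derivatives of $T$ and $\lambda$ along $\xi$ are related by*
$$\partial_\xi T=\frac32\,\frac{\sum_jm_jD(t_j,\lambda)^2}{\lambda^2D_t(T,\lambda)^2}\;\partial_\xi\lambda. \tag{4}$$

*Proof.* Put $Q(x,y)=\langle(A-z)^{-1}x,y\rangle$ and $B(x)=1-Q(x,x)$. Take $z<0$ so large in absolute value that the solid ellipsoid $B>0$ contains $X(u,T)$. The Klein metric of this ellipsoid is
$$\|v\|^2=\frac{\langle(M_x-z)^{-1}v,v\rangle}{B}=\frac{\Phi}{B^2},\qquad \Phi=B\,Q(v,v)+Q(x,v)^2 .$$
For unit $v$, Cramer's rule gives $\Phi=\det(L-z)/\det(A-z)$, which is constant along a trajectory.

The geodesics of this metric are straight lines, and at points of $C$ it is invariant under $R$. So our trajectories are also billiard trajectories for the Klein metric. Let $G(t)$ be the signed Klein length from $O$, so that $G'=\sqrt\Phi/B$.

The functions $y_\pm=\sqrt B\,e^{\pm G}$ satisfy
$$y'_\pm/y_\pm=\big(-Q(x,v)\pm\sqrt\Phi\,\big)/B .$$
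Differentiating gives $y_\pm''=0$ on each line. At a reflection, $Q(x,v)$ jumps by $-mQ(x,A^{-1}x)=mB/z$, so $y_\pm'$ jumps by $-my_\pm/z$. Hence $D$ is a linear combination of $y_+$ and $y_-$, and the initial conditions give
$$\sqrt\Phi\,D=\sqrt{B(O)B(X)}\,\sinh G .$$

Vary $u$ in the direction $\xi$, keeping $t=T$ and $z$ fixed. Both endpoints of the trajectory are stationary, so $G$ is stationary by the first variation formula. Therefore
$$2\,\partial_\xi D=-D\;\partial_\xi\log\det(L-z).$$
This identity is rational in $z$, so it holds for all $z$. Letting $z\to\lambda$ gives $2\partial_\xi D=D_z\,\partial_\xi\lambda$. Differentiating the equation $D(T(u),\lambda(u);u)=0$ now yields
$$D_t\,\partial_\xi T+\tfrac32D_z\,\partial_\xi\lambda=0 .$$

Finally, $DD_{tz}-D_zD_t$ is zero initially, is constant on each line, and jumps by $m_jD(t_j,z)^2/z^2$ at $t_j$. Evaluating it at $(T,\lambda)$ gives (4). ∎

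The coefficient in (4) is positive, because $D(t_1,\lambda)=t_1>0$.

Assume that $M=M_O$ has simple spectrum. Write $(M-\lambda)\xi=\beta u$, and denote $\partial_\xi$ by a prime. Since $\langle\xi',u\rangle=-1$, we have $\lambda'=-2\beta$. So $T'=0$ exactly when $\xi$ is an eigenvector of $M$.

At such a point $(M-\lambda)\xi'=\beta'u$. If $\beta'$ vanished, then $\xi'$ would be a second eigenvector of $M$ with eigenvalue $\lambda$. Hence $\lambda''\neq0$ and $T''\neq0$. By (S2) with $J=t-T$, every critical point of corank one is a fold or an ordinary cusp, located as stated.

A swallowtail for arbitrary $A$ and $O$ would survive a perturbation of $A$ that makes the spectrum of $M$ simple. So there is none. ∎

## 4. Proof of Theorem 2

Sections 4.1–4.4 apply in every dimension $d\ge3$. Local differential geometry of the mirror has been used to single out quadrics in other billiard problems, notably by Berger [Be] and Glutsyuk [Gl].

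### 4.1 The twist of a chord

A chord of $C$ with direction $v$ carries two operators $K$ on $v^\perp$, one from each end. When the chord is short, each has a simple largest eigenvalue, with a unit eigenvector close to the inner normal. Denote these eigenvectors by $\nu_-$ at the initial end and $\nu_+$ at the final end. The *twist* of the chord is the vector
$$\psi=\nu_+-\nu_- .$$

On each tangent space of $C$, consider the function
$$I=\frac{3kh_4-4c^2}{k^3},$$
which is homogeneous of degree zero. Since $k$ is irreducible over $\mathbb R$, the function $I$ can be constant only if $k$ divides $c$.

**Lemma 3.** *Let $\ell$ be half the length of the chord. Near any tangent line of $C$, the quantities $\ell^2$, $\nu_++\nu_-$ and $\Psi=\psi/\ell^3$ extend smoothly to the space of oriented lines. On a tangent line with unit direction $v$,*
$$\Psi=\tfrac1{18}\,k(v)^2\operatorname{grad}I(v). \tag{5}$$

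*Proof.* Write points as $sv+\xi$ with $\xi\perp v$. By the Malgrange preparation theorem, $C$ is locally given by
$$(s-m(\xi))^2=\Delta(\xi),$$
where $m$ and $\Delta$ are smooth in $(\xi,v)$. On tangent lines $\Delta=0$, and $\operatorname{grad}\Delta$ is an inner normal. The ends of a chord are $s_\pm=m\pm\ell$, where $\ell^2=\Delta$.

The two operators $K$ are proportional to the Hessians of $s_\pm$ with respect to $\xi$. So they are positive multiples of
$$d\Delta\otimes d\Delta-2\Delta\operatorname{Hess}\Delta\mp4\ell^3\operatorname{Hess}m .$$
Thus $\nu_\pm$ are the values, at $\pm\ell^3$, of one smooth function of the line and of an extra variable. Taking its even and odd parts and using $\ell^6=\Delta^3$ proves the smoothness.

On a tangent line, take coordinates $(s,\eta,z)$ in which $C$ is the graph $z=h(s,\eta)$ over its tangent plane. Then $|d\Delta|=2/k(v)$, and first-order perturbation of the eigenvector gives $\Psi=-2k(v)^2\,\partial_\eta\partial_zm$.

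For fixed $\eta$, let $h(\cdot,\eta)$ attain its minimum $z_0(\eta)$ at $s_0(\eta)$. Solving $h=z$ near this minimum gives
$$\partial_zm(\eta,z_0(\eta))=-\frac{h_{sss}}{3h_{ss}^2}\,(s_0(\eta),\eta).$$
Differentiate this at $\eta=0$, where $dz_0=0$. The point $(s_0,\eta)$ moves with a velocity $e$ such that $k(v,e)=0$, and the derivative equals
$$-\frac{k(v)h_4(v,v,v,e)-2c(v)c(v,v,e)}{3k(v)^3}=-\frac1{36}\,\partial_eI(v). \tag{6}$$
As $\partial_vI(v)=0$, this proves (5). ∎

### 4.2 The grazing limit

Fix $n\ge2$ and $P\in C$, and use the coordinates $(\mathbf y,z)$ of Section 2.3. Put the source at $O=(0,\theta^2)$ and rescale by $\mathbf y=\theta\hat{\mathbf y}$, $z=\theta^2\hat z$. The source becomes $(0,1)$, and the mirror becomes
$$\hat z=H(\hat{\mathbf y})=\tfrac12k(\hat{\mathbf y})+\tfrac\theta6c(\hat{\mathbf y})+O(\theta^2).$$

Write the unit direction of a ray as $w=(\bar w,\theta p)$, where $\bar w=\sqrt{1-\theta^2p^2}\,\omega$ and $\omega\in S^{d-2}$. In the rescaled space the ray has direction $(\bar w,p)$. A reflection changes $p$ by
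$$\delta=\frac{2(\langle\bar w,\nabla H\rangle-p)}{1+\theta^2|\nabla H|^2}$$
and changes $\bar w$ by $-\theta^2\delta\,\nabla H$. So the rescaled trajectory depends smoothly on $\theta$, including at $\theta=0$. Note that $\theta$ enters only through $H$ and $\theta^2$.

At $\theta=0$ the trajectory stays in the vertical plane of direction $\omega$. In the coordinate $s=\sqrt{k(\omega)}\,\langle\hat{\mathbf y},\omega\rangle$, the mirror is $\hat z=s^2/2$. Let $r$ be the initial slope $d\hat z/ds$, and put $\sigma=\sqrt{r^2+2}$. The $j$-th reflection occurs at $s_j=r+(2j-1)\sigma$, and the line after it is
$$\hat z=q_js+\tfrac12(\sigma^2-q_j^2),\qquad q_j=r+2j\sigma. \tag{7}$$
Its chord is the interval $|s-q_j|\le\sigma$.

For any $\theta$, we label a trajectory by the values of $\omega$ and $q=p/\sqrt{k(\omega)}$ on its last line. At $\theta=0$ we have $q=q_n$, so these are local coordinates wherever $dq_n/dr\ne0$. Put $E=(\theta^3\eta,\theta^2\zeta)$ and $\hat F=\theta^{-3}F$.

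**Lemma 4.** *The family $\hat F$ is smooth in $(\omega,q,\eta,\zeta,\theta)$, and*
$$\hat F=\sqrt{k(\omega)}\,\big(f(q)+q\zeta\big)+\langle\omega,\eta\rangle+\theta\,g(q)\frac{c(\omega)}{k(\omega)}+O(\theta^2), \tag{8}$$
*where $f=-r+\sigma\sum s_j^2$ and $g=-\frac\sigma3\sum s_j^3$.*

*Proof.* Let $X_j$ be the reflection points and $w_j$ the successive directions. Then
$$W=-\langle O,w_0\rangle+\sum_j\langle X_j,w_{j-1}-w_j\rangle=\theta^3\Big(-p_0+\sum_j\delta_j\big(\langle\hat{\mathbf y}_j,\nabla H\rangle-H\big)\Big),$$
with $H$ and $\nabla H$ evaluated at $\hat{\mathbf y}_j$. This proves smoothness. At $\theta=0$ we have $\delta_j=2\sigma\sqrt k$, which gives the term $\sqrt k f$.

By Fermat's principle, $W$ is a critical value of $|X_1-O|+\dots+|X_n-X_{n-1}|-\langle X_n,w\rangle$. Hence a variation $\dot H$ of the mirror, at fixed $w$, changes $\theta^{-3}W$ by $-\sum\delta_j\dot H(\hat{\mathbf y}_j)$. By continuity this also holds at $\theta=0$. Taking $\dot H=c/6$ gives the term of order $\theta$. ∎

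Put $\tau=r/\sigma\in(-1,1)$. Direct differentiation gives
$$\frac{dq}{dr}=1+2n\tau,\qquad f'=\frac{q^2-\sigma^2}2,\qquad f''=\frac{2n\sigma(\tau^2+2n\tau+1)}{1+2n\tau},\qquad f-qf'=-2\sigma\sum s_j^2 .$$
From now on we work near the value $q_*$ for which
$$\tau=-n+\sqrt{n^2-1}.$$
This is where $n\geq2$ is needed. At $q_*$ we have $dq/dr=-\tau^2\neq0$ and $f''=0\ne f'''$.

For this trajectory, the numbers $s_j$ are symmetric about their mean $\mu=\sigma\sqrt{n^2-1}$ and have variance $\mu^2/3$. So $\sum s_j^2=\frac43n\mu^2$ and $\sum s_j^3=2n\mu^3$. Therefore
$$b:=f(q_*)-q_*f'(q_*)\ne0,\qquad \frac{g(q_*)}b=\frac\mu4. \tag{9}$$

Assume that the principal curvatures at $P$ are distinct. Call a pair of unit vectors $(\omega_*,e)$ *admissible* if $e=e_j$ is a principal direction, $\omega_*\perp e$, and
$$\sum_{a\neq j}\frac{k_a\langle\omega_*,e_a\rangle^2}{k_a-k_j}\ne0 .$$
For each $j$ this holds on a dense set of unit vectors in $e_j^\perp$. For $d=3$ it always holds.

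**Lemma 5.** *For an admissible pair there are parameter values $\eta_*,\zeta_*$ with the following property. Near the base point $(\omega_*,q_*;\eta_*,\zeta_*;0)$, after a change of the variables $(\omega,q)$ depending smoothly on $(\eta,\zeta,\theta)$,*
$$\pm\hat F=x^3+y^4+Q(\xi)+a_1xy^2+a_2xy+a_3y^2+a_4x+a_5y+a_0. \tag{10}$$
*Here $Q$ is a non-degenerate quadratic form in $d-3$ variables. The $a_i$ are smooth functions of the parameters, $a_1,\dots,a_5$ vanish at the base point, and $(\eta,\zeta)\mapsto(a_3,a_4,a_5)$ is a submersion there.*

*At the base value of the parameters, $x=0$ is the hypersurface $q=q_*$, and the kernel of the Hessian is spanned by $\partial_q$ and $e$.*

*Proof.* Take $\zeta_*=-f'(q_*)$. At $\theta=0$, the function $\hat F$ is then the sum of $(q-q_*)^3$ times a non-vanishing function, and of
$$G(\omega)=b\sqrt{k(\omega)}+\langle\omega,\eta_*\rangle .$$
The first summand defines $x$.

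Let $\omega'$ be the projection of $\omega$ to $e^\perp$, and let $S=\operatorname{diag}(k_a-k_j)$ on $e^\perp$. Then $k(\omega)=k_j+\langle S\omega',\omega'\rangle$. For $\eta_*\perp e$, we may thus regard $G$ as a function of $\omega'\in e^\perp$. Choose $\eta_*$ so that $\omega_*$ is a critical point of this function.

Its Hessian is a non-zero multiple of $S-S\omega_*\otimes S\omega_*/k(\omega_*)$, whose inverse is $S^{-1}+\omega_*\otimes\omega_*/k_j$. Admissibility says that the inverse form does not vanish on $\omega_*$. Equivalently, the Hessian is non-degenerate on $e^\perp\cap\omega_*^\perp$ as well.

Apply the Morse lemma with the parameter $\rho=1-|\omega'|^2$. It writes $G$ as a constant, plus a non-degenerate quadratic form in $\xi$, plus $\rho^2$ times a non-vanishing function of $\rho$. On the sphere $\rho=\langle\omega,e\rangle^2$, so the last term is $\pm y^4$.

We have obtained the germ $x^3+y^4+Q$. The monomials $1,x,y,y^2,xy,xy^2$ form a basis of its local algebra, the quotient by the ideal $(x^2,y^3,\xi)$. So (10) follows from the versality theorem [AGV].

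The derivatives of the $a_i$ at the base point are the coefficients, in this basis, of the corresponding derivatives of $\pm\hat F$. Modulo constants, $\langle\omega,e\rangle$ is a non-zero multiple of $y$, and a suitable linear function of $\omega'$ is a non-zero multiple of $y^2$. The function $q\sqrt k$ has a non-zero coefficient of $x$. This proves the submersion property. ∎

### 4.3 Splitting the singularity

Restrict $(\eta,\zeta)$ to a 3-dimensional affine subspace on which $a_3,a_4,a_5$ are local coordinates. Then $a_1$ and $a_2$ are smooth functions of $(a_3,a_4,a_5,\theta)$.

The equations $a_3=a_4=a_5=0$ and $x=y=\xi=0$ define a ray $(\omega(\theta),q(\theta))$, which we call the *central ray*. It depends smoothly on $\theta$.

**Lemma 6.** *At least one of the following holds.*

*(i) For a sequence $\theta\to0^+$, the family $\hat F$ has swallowtails that tend to the base point.*

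*(ii) For every small $\theta>0$, it has a critical point of corank two. These points tend to the base point, and their coordinates $(\omega,q)$ are within $O(\theta^{3/2})$ of the central ray.*

*Proof.* Let $\alpha(\theta)$ and $\beta(\theta)$ be the values of $a_1$ and $a_2$ at $a_3=a_4=a_5=0$. Both are $O(\theta)$.

**Case 1.** Suppose that $\beta\ne0$ and $\alpha/|\beta|^{2/5}\to0$ along a sequence $\theta\to0^+$. Put $\varepsilon=\beta^{1/5}$, omit $Q$, substitute
$$(x,y,a_3,a_4,a_5)\to(\varepsilon^4x,\ \varepsilon^3y,\ \varepsilon^6a_3,\ \varepsilon^8a_4,\ \varepsilon^9a_5),$$
and divide by $\varepsilon^{12}$. Apart from the constant term, the families converge with all derivatives on compact sets to
$$x^3+y^4+xy+a_3y^2+a_4x+a_5y .$$

The critical manifold of this family is given by $y=-a_4-3x^2$ and $-a_5=4y^3+x+2a_3y$. Up to a function of $(a_3,a_4)$, the last expression is
$$g_0=-108x^6+Ax^4+Bx^2+x,\qquad A=-108a_4,\quad B=-36a_4^2-6a_3 .$$
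The first three $x$-derivatives of $g_0$ vanish when
$$1728x^5=1,\qquad A=540x^2,\qquad B=-1620x^4 .$$
At this point the fourth derivative is $-25920x^2$. The Jacobian of the first two derivatives with respect to $(A,B)$ is $-16x^3$. By (S3) this is a swallowtail, and (S1) gives (i).

**Case 2.** Otherwise $\beta=O(|\alpha|^{5/2})$ as $\theta\to0^+$. The function (10) has a critical point of corank two at $x=\xi=0$ if
$$a_3=-6y^2,\qquad a_4=-a_1y^2-a_2y,\qquad a_5=8y^3,\qquad 2a_1y+a_2=0 .$$
By the implicit function theorem, the first three equations determine $a_3,a_4,a_5$ as functions of $(y,\theta)$, of size $O(y^2+|\beta y|)$. The fourth equation becomes
$$\beta+2\alpha y+O(y^2+|\beta y|)=0 .$$

If $\beta=0$, take $y=0$. If not, the left side equals $\beta$ at $y=0$, and equals $-\beta\,(1+O(|\alpha|^{1/2}))$ at $y=-\beta/\alpha$. So there is a root with $|y|\le|\beta/\alpha|=O(\theta^{3/2})$. This gives (ii). ∎

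### 4.4 The twists must balance

**Lemma 7.** *In case (ii), let $\psi_j$ be the twist of the chord between the $j$-th and $(j+1)$-st reflections of the ray carrying the point of corank two. Then, as $\theta\to0$,*
$$\sum_{j=1}^{n-1}j(n-j)\,\langle\psi_j,e\rangle=o\Big(\sum_{j=1}^{n-1}|\psi_j|\Big). \tag{11}$$

*Proof.* Choose a basis of the kernel that converges to $\partial_q,e$, and let $Y,Z$ be the corresponding Jacobi fields. On the $j$-th line of the trajectory, the bilinear form
$$S_j(a,b)=\langle Y',a\rangle\langle Z,b\rangle-\langle Y,a\rangle\langle Z',b\rangle$$
is independent of $t$. The fields $Y$ and $Z$ have a common zero on the first line and on the last line, so $S_0=S_n=0$.

If $\nu$ is an eigenvector of $K$ on the incoming line, then (2) gives $S_{j}(R\nu,R\nu)=S_{j-1}(\nu,\nu)$. Hence the sum of $S_j(\nu_+,\nu_+)-S_j(\nu_-,\nu_-)$ over the chords telescopes to zero. Writing $\nu_j=(\nu_++\nu_-)/2$ on the $j$-th chord, we obtain the exact identity
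$$\sum_{j=1}^{n-1}\big(S_j(\nu_j,\psi_j)+S_j(\psi_j,\nu_j)\big)=0. \tag{12}$$

Parametrize the $j$-th line by $\hat t=\langle\hat{\mathbf y},\omega_*\rangle$, so that $d/dt=(1+o(1))\,\theta^{-1}d/d\hat t$. Up to a vector along the line, a Jacobi field is $(\theta\,\dot{\hat{\mathbf y}},\theta^2\dot{\hat z})$, where the dot denotes the variation at fixed $\hat t$. As $\theta\to0$:

* for $Y$, we have $\dot{\hat{\mathbf y}}\to0$, and $\dot{\hat z}$ tends to the $q$-derivative $z_j(\hat t)$ of the affine function (7);
* for $Z$, we have $\dot{\hat{\mathbf y}}\to\hat te$, and $\dot{\hat z}$ stays bounded.

The vector $\nu_j$ is vertical up to $O(\theta)$. So, uniformly in unit vectors $a$ orthogonal to the line,
$$\langle Y,\nu_j\rangle=\theta^2(z_j+o(1)),\quad\langle Y,a\rangle=o(\theta),\quad\langle Z,\nu_j\rangle=O(\theta^2),\quad\langle Z,a\rangle=\theta\big(\hat t\langle e,a\rangle+o(1)\big).$$
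These estimates hold for both coefficients of each affine function of $\hat t$. Therefore
$$S_j(\nu_j,a)+S_j(a,\nu_j)=\theta^2\big(-z_j(0)\langle e,a\rangle+o(1)\big).$$

Finally, using $\tau^2+1=-2n\tau$,
$$z_j(0)\frac{dq}{dr}=\frac d{dr}\,\frac{\sigma^2-q_j^2}2=-2j\sigma(\tau^2+2j\tau+1)=4r\,j(n-j).$$
Since $r\ne0$, substitution in (12) proves (11). ∎

By Lemma 3, all the vectors $\theta^{-3}\psi_j$ tend to the same positive multiple of $\operatorname{grad}I(\omega_*)$. This already gives a criterion for swallowtails.

**Corollary 2.** *If $\partial_eI(\omega_*)\ne0$ for an admissible pair, then alternative (i) holds for every $n\ge2$.*

### 4.5 Dimension three

Corollary 2 is not enough, because its hypothesis fails, for example, on every surface of revolution. However, the error in (11) is relative, so (11) remains useful when the twists vanish to higher order.

**Proposition 1.** *Consider an open piece of a positively curved surface in $\mathbb R^3$ on which $k_1\neq k_2$, $\partial_2(k_2/k_1)\ne0$, and $k$ does not divide $c$. It contains a point $P$ at which alternative (i) holds for the pair $(e_1,e_2)$, for all $n\ge2$ with at most two exceptions.*

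*Proof.* **Step 1: the choice of $P$.** Consider the lines near those tangent to the surface in the direction $e_1$. For a short chord, let $P'$ be the point of the surface nearest to its midpoint. Let $\chi$ be the angle from $e_1(P')$ to the projection of the chord onto the tangent plane at $P'$. By the proof of Lemma 3, $(P',\chi,\ell^2)$ are smooth coordinates on these lines.

The twist is orthogonal to the chord and to $\nu_++\nu_-$. So it equals $\ell^3\Psi_0$ times a smooth unit vector close to $e_2$, where $\Psi_0(P',\chi,\ell^2)$ is a smooth function. By (5), $\Psi_0(P',\chi,0)$ is a non-vanishing multiple of $dI/d\chi$.

In linear coordinates in which $k$ is a sum of squares, $I$ is a non-constant trigonometric polynomial with harmonics $0,2,4,6$. Its derivative is a non-zero solution of a linear differential equation of order six. Its zeros therefore have multiplicity at most five.

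Give $\chi$ weight one and $\ell^2$ weight two. At each $P'$, the Taylor series of $\Psi_0$ in $(\chi,\ell^2)$ then has weighted order at most five. Choose $P$ where this order takes its least value $N$. The terms of lower weight vanish at every $P'$. Hence, as $P'\to P$ and $\ell\to0$ with $\chi/\ell$ bounded,
$$\psi=\ell^{N+3}\big(\mathcal P(\chi/\ell)\,e_2+o(1)\big). \tag{13}$$
Here $\mathcal P$ is a non-zero polynomial of degree at most five that is either even or odd. Neither $P$ nor $\mathcal P$ depends on $n$.

**Step 2: the position of the central ray.** Write $\omega=(\cos\varphi,\sin\varphi)$, and let $\varphi(\theta)$ be the angle of the central ray. In (10), put $x=a_3=a_4=a_5=0$. The right side becomes $y^4+a_0(\theta)$.

Differentiate this identity in $\theta$ at $\theta=0$, with $y$ fixed. Use (8), together with the facts that $\hat F_q=0$ on $q=q_*$ and $G'=O(\varphi^3)$. This gives
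$$\dot\varphi(0)\,G'(\varphi)+\dot\zeta q_*\sqrt k+\langle\omega,\dot\eta\rangle+g(q_*)\frac ck=\mathrm{const}+O(\varphi^4).$$

Apply $\partial_\varphi+\partial_\varphi^3$ at $\varphi=0$. The second and third terms disappear. For the first term, the identity $G+G''=bk_1k_2k^{-3/2}$ gives
$$G''''(0)=-3bk_2(k_2-k_1)k_1^{-3/2}.$$
For the last term, the odd part of $c/k$ is
$$\frac{3c_{112}}{k_1}\sin\varphi+\frac{k_1c_{222}-3k_2c_{112}}{k_1}\,\frac{\sin^3\varphi}{k}.$$
Using (9), we find
$$\dot\varphi(0)=\frac{\mu}{\sqrt{k_1}}\cdot\frac{k_1c_{222}-3k_2c_{112}}{2k_2(k_2-k_1)}. \tag{14}$$

**Step 3: the weighted sum.** Suppose that (ii) holds, and put $\ell=\theta\sigma/\sqrt{k_1}$. All chords of the ray in (ii) have half-length $\ell+o(\theta)$ and horizontal angle $\theta\dot\varphi(0)+o(\theta)$. By (7), the midpoint of the $j$-th chord lies over the point
$$\ell\big(\sqrt{n^2-1}+2j-n\big)e_1+o(\theta).$$
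By (3), the principal direction turns along $e_1$ at the rate $-\kappa$, where $\kappa=c_{112}/(k_2-k_1)$. Together with (14), this gives
$$\frac{\chi_j}\ell\to\gamma\sqrt{n^2-1}+\kappa(2j-n),\qquad\gamma=\frac{k_1c_{222}-k_2c_{112}}{2k_2(k_2-k_1)}=\frac{k_1\,\partial_2\log(k_2/k_1)}{2(k_2-k_1)}\neq0 .$$
Now (11) and (13) imply
$$\sum_{j=1}^{n-1}j(n-j)\,\mathcal P\big(\gamma\sqrt{n^2-1}+\kappa(2j-n)\big)=0. \tag{15}$$

The sums $\sum_jj(n-j)(2j-n)^i$ vanish for odd $i$. For $i=0,2,4$ they equal $n(n^2-1)$ times
$$\frac16,\qquad\frac{n^2-4}{30},\qquad\frac{(n^2-4)(3n^2-20)}{210},$$
respectively. Let $\deg\mathcal P=2l+\epsilon$, with $\epsilon\in\{0,1\}$ and $l\le2$. The left side of (15) is then $n(n^2-1)^{1+\epsilon/2}$ times a polynomial in $n^2$ of degree at most $l$. Up to the leading coefficient of $\mathcal P$, its coefficient of $n^{2l}$ is
$$\gamma^\epsilon\sum_{i=0}^l\binom{2l+\epsilon}{2i}\,\gamma^{2(l-i)}\kappa^{2i}\,t_i,\qquad (t_0,t_1,t_2)=\Big(\frac16,\frac1{30},\frac1{70}\Big).$$
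This is non-zero, because $\gamma\neq0$. So (15) holds for at most two values of $n\geq2$. For all other $n$, Lemma 6 gives (i). ∎

For $d=3$, Lemma 1 supplies a piece of $C$ to which Proposition 1 applies, after the principal directions are suitably numbered. This proves Theorem 2 in dimension three.

### 4.6 Higher dimensions

Let $d\ge4$. We work on the open set given by Lemma 1, shrinking it when necessary. If Corollary 2 applies at some point, we are done. Otherwise (6) and the density of admissible pairs give
$$k(u)\,h_4(u,u,u,e_j)=2c(u)\,c(u,u,e_j)\qquad\text{for all } j \text{ and all } u\perp e_j. \tag{16}$$

**Lemma 8.** *After shrinking the open set and renumbering, the only components of $c$ that can be non-zero are $c_{111}$ and the $c_{1aa}$.*

*Proof.* The tensors $\nabla c$ and $h_4$ differ by products of the second and third fundamental forms. Both forms vanish on $(u,e_j)$, so
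$$h_4(u,u,u,e_j)=(\nabla_uc)(u,u,e_j)=(\nabla_{e_j}c)(u,u,u).$$

Since $\dim e_j^\perp\ge2$, the form $k$ is irreducible on $e_j^\perp$. By (16), it divides one of the two factors on the right. Call $j$ *regular* if $k$ divides $c(u,u,e_j)$ on $e_j^\perp$, and *exceptional* otherwise. We may assume that the type of each index is constant.

Put $m_{ab}=\partial_a\log k_b$. For a regular index $a$, the number $m_{ab}$ is independent of $b\ne a$, and $c_{abb'}=0$ whenever $a,b,b'$ are distinct.

Below, $u$ denotes a complex vector field $\sum_{a\neq j}z_ak_a^{-1/2}e_a$, where the $z_a$ are constants with $\sum z_a^2=0$. Thus $k(u)=0$. A form on $e_j^\perp$ vanishes on all such vectors exactly when $k$ divides it.

**Case 1: all indices are regular.** Then
$$c(v)=3k(v)\lambda(v)+\sum\alpha_av_a^3$$
for a linear form $\lambda$ and numbers $\alpha_a$. Equation (16) gives $h_4(u,u,u,e_j)=2\lambda_jc(u)$. By (3), $\nabla_ue_j=\lambda_jv$, where $v=\sum_{a\ne j}k_au_ae_a/(k_j-k_a)$.

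Differentiating $k(u)=0$ and $\langle u,e_j\rangle=0$ along $u$ gives
$$2k(u,\nabla_uu)=-c(u),\qquad\langle\nabla_uu,e_j\rangle=-\lambda_j\langle u,v\rangle .$$
Differentiating $c(u,u,e_j)=0$ along $u$ then gives
$$\lambda_j\big[c(u)-2k_j\langle u,v\rangle\lambda(u)+c(u,u,v)\big]=0 .$$
Since $k_j\langle u,v\rangle-k(u,v)=k(u)=0$, this reduces to
$$\lambda_j\sum_{a\neq j}\frac{k_j\,\alpha_a}{k_j-k_a}\,u_a^3=0 .$$
A diagonal cubic in at least two variables is divisible by $k$ only if it is zero. So $\lambda_j\alpha_a=0$ for $a\ne j$.

As $k$ does not divide $c$, we may assume that $\alpha_1\ne0$. Then $\lambda_j=0$ for $j\ne1$. If $\lambda_1$ vanished on an open set, the principal frame would be parallel by (3), and $C$ would be flat there. So we may assume that $\lambda_1\neq0$. Then $\alpha_a=0$ for $a\neq1$, as required.

**Case 2: some index $j$ is exceptional.** On $e_j^\perp$ we have $c=3k\lambda$ for a linear form $\lambda$. Equation (16) gives $h_4(u,u,u,e_j)=6\lambda(u)c(u,u,e_j)$.

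Write $\nabla_{e_j}u=v-\langle u,\nabla_{e_j}e_j\rangle e_j$ with $v\perp e_j$. Differentiating $k(u)=0$ along $e_j$ gives $2k(u,v)=-c(u,u,e_j)$, and hence $c(u,u,v)=-\lambda(u)c(u,u,e_j)$. Differentiating $c(u)=0$ now gives
$$c(u,u,e_j)\,\big(\lambda(u)-\langle u,\nabla_{e_j}e_j\rangle\big)=0 .$$
The first factor is not divisible by $k$, so the second is zero as a linear form. By (3), for every $a\ne j$,
$$m_{ab}=\tfrac13m_{aa}\quad(b\ne a,j),\qquad m_{aj}=\tfrac13\Big(1-\frac{k_a}{k_j}\Big)m_{aa}. \tag{17}$$
It follows that all the $m_{ab}$ vanish when $a$ is regular. They also vanish when there are two exceptional indices different from $a$.

If there is exactly one exceptional index, the lemma follows.

If there are three or more, all principal curvatures are constant. This is impossible: by Segre's theorem, a Euclidean hypersurface with constant principal curvatures has at most two distinct ones [CR].

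Suppose that exactly two indices, $1$ and $2$, are exceptional. All components of $c$ with three distinct indices vanish. So $e_1,e_2$ span an integrable distribution, and on a leaf we can take coordinates $(x_1,x_2)$ along $e_1,e_2$. By (17), $f_1=k_2/k_3^3$ depends only on $x_1$, and $f_2=k_1/k_3^3$ depends only on $x_2$. Moreover,
$$\frac{\partial\log k_3}{\partial x_1}=-\frac{f_1'}{2f_1+f_2},\qquad\frac{\partial\log k_3}{\partial x_2}=-\frac{f_2'}{f_1+2f_2}.$$
Neither derivative vanishes, since otherwise (17) would make the corresponding index regular. Equality of the mixed derivatives now forces $f_1=f_2$. This contradicts $k_1\ne k_2$. ∎

We can now finish the proof of Theorem 2. Put $w_a=c_{1aa}/(k_1-k_a)$ for $a\ne1$. By Lemma 8 and (3), the only non-zero covariant derivatives of the frame are $\nabla_{e_a}e_1=w_ae_a$ and $\nabla_{e_a}e_a=-w_ae_1$. The Gauss equations become
$$w_aw_b=-k_ak_b\quad(a\ne b),\qquad\partial_1w_a+w_a^2=-k_1k_a .$$
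Three real numbers cannot have pairwise negative products. So there are only two indices $a\neq1$, and $d=4$. Write $m_a=\partial_1\log k_a$. Then $m_2,m_3\ne0$.

The vector $e_3\in\mathbb R^4$ is constant along each surface tangent to $e_1,e_2$. Such a surface therefore lies in a hyperplane $\Pi$ that meets $C$ orthogonally along it, and nearby grazing trajectories that start in $\Pi$ stay in $\Pi$. As a mirror in $\Pi$, the surface has principal curvatures $k_1,k_2$. Its cubic form is divisible by its quadratic form exactly when $m_1=3m_2$.

Suppose that $m_1\notin\{m_2,3m_2\}$ at some point. Then Proposition 1, with $e_1$ and $e_2$ interchanged, produces swallowtails inside $\Pi$. These are also swallowtails in $\mathbb R^4$. Indeed, for $E\in\Pi$, equation (1) shows that $\hat F$ is critical in the extra variable $\omega_3$ at $\omega_3=0$. Its second derivative in this variable is close to $b(k_3-k_1)/\sqrt{k_2}\neq0$. Eliminating $\omega_3$ returns the family for the mirror in $\Pi$.

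The same argument applies with the indices $2$ and $3$ interchanged. It remains to exclude the case in which $m_1/m_2$ and $m_1/m_3$ both take values in $\{1,3\}$ everywhere. In this case, after renumbering, either $m_3=m_2$ or $m_1=m_2=3m_3$. Write $m_3=\epsilon m_2$, with $\epsilon\in\{1,\frac13\}$.

For $\rho=w_2/k_2$, the Gauss equations give
$$\partial_1\rho=-k_1(1+\rho^2),\qquad m_2=\rho(k_1-k_2),\qquad m_3=(k_3-k_1)/\rho .$$
Thus $k_3-k_1=\epsilon\rho^2(k_1-k_2)$. Differentiating this along $e_1$ gives
$$m_1k_1(1+\epsilon\rho^2)=\epsilon m_2\big[3k_1+\rho^2\big((2+\epsilon)k_1+(1-\epsilon)k_2\big)\big].$$
If $\epsilon=1$, then $m_1=3m_2=3m_3$, and $k$ divides $c$. If $\epsilon=\frac13$ and $m_1=m_2$, then $k_2=-2k_1$. Both are impossible, and Theorem 2 is proved. ∎

## 5. Miscellanea

### 5.1 Generic mirrors

The hypothesis of Corollary 2 is a single inequality on the 4-jet of $C$ at one point. It holds for a $C^4$-open and dense set of mirrors in each dimension $d\ge3$. For these mirrors, Theorem 2 has no exceptional values of $n\geq2$.

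### 5.2 What remains open

Theorem 2 says nothing about $n=1$. It also leaves out mirrors in dimension $d\ge4$ that have a multiple principal curvature at every point. We expect both restrictions, and the two possible exceptional orders, to be unnecessary.

**Conjecture.** *If a mirror in $\mathbb R^d$, $d\ge3$, is not an ellipsoid, then for every $n\ge1$ there is an open set of sources for which $\Gamma_n$ has a swallowtail.*

We also do not know whether a swallowtail can always be found inside the table.

### 5.3 Conjugate loci

Is a convex hypersurface of dimension at least three, whose conjugate loci have no swallowtails, necessarily an ellipsoid? A positive answer would be a converse to the higher-dimensional form of Jacobi's statement. Our method does not apply directly, because short geodesics have no conjugate points.
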